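\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Oscillating multipliers with degenerate phases\\ on local Hardy spaces and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
We determine, up to constants, the norm on $h^p(\R^n)$, $0<p<\infty$, of the oscillating multiplier with phase $\phi$ and order $-s$. The phase is any real polynomial, or more generally any finite sum of real analytic homogeneous functions, and no nondegeneracy is assumed. The norm is comparable to
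$$\sup_{|\xi|\ge1}|\xi|^{-s}\det\big(I+|\xi|^2|\phi''(\xi)|\big)^{|1/p-1/2|},$$
uniformly in the coefficients of $\phi$. We deduce the exact loss of derivatives for every equation $\partial_tu=iP(D)u$ with $P$ a real polynomial, the critical order for every smooth phase of symbol type, and sharp bounds for strongly singular integrals on weighted local Hardy spaces.

\section{Introduction}

Goldberg's local Hardy spaces $h^p(\R^n)$ \cite{G}, which equal $L^p(\R^n)$ for $p>1$, are a natural setting for endpoint estimates of Fourier multipliers. Basic examples outside the Calder\'on--Zygmund theory are the oscillating multipliers
\begin{equation}\label{T}
T_{\phi,s}=\chi(D)\la D\ra^{-s}e^{i\phi(D)}.
\end{equation}
Here $\phi$ is real, $\la\xi\ra=(1+|\xi|^2)^{1/2}$, and $\chi$ is smooth, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. Phases of order less than one give strongly singular integrals, and polynomial phases give the solution operators of dispersive equations. Put
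$$\gamma=|1/p-1/2|.$$
For $\phi=|\xi|^\theta$ with $0<\theta\ne1$, the operator is bounded on $h^p$ exactly when $s\ge n\theta\gamma$. For $\theta=1$ the condition is $s\ge(n-1)\gamma$. These results are due to Hirschman \cite{Hi}, Wainger \cite{W}, Fefferman and Stein \cite{FS}, Sj\"ostrand \cite{Sj}, Peral \cite{Pe} and Miyachi \cite{Mi1,Mi2}. Chanillo \cite{Ch} obtained weighted estimates for the radial strongly singular integral. Tang \cite{T} extended them to the local weights of Rychkov \cite{Ry}, using his atomic decomposition of the weighted spaces $h^p_\omega$.

Much less is known when the Hessian $\phi''$ degenerates. For polynomial phases the question is that of $L^p$ estimates for the Cauchy problem, which goes back to H\"ormander \cite{Ho}; see also \cite{BTW,Hie}. Miyachi's multiplier theorem \cite{Mi1} shows that $s\ge n\theta\gamma$ suffices for every phase that is a symbol of order $\theta>0$, but this condition takes no account of the geometry of $\phi$. For phases homogeneous of degree one, Seeger, Sogge and Stein \cite{SSS} lowered the order under a rank hypothesis and a smooth factorization hypothesis, and Ruzhansky \cite{Ru} proved that their order is sharp. For generic phases of degree zero, Bulj \cite{Bl} found the growth of the multiplier norm of $e^{it\phi}$. As far as we know, no formula for the critical order of a general polynomial has been available, even apart from the endpoint. The eigenvalues of $\phi''$ may grow at different rates, its eigenspaces may rotate, and lower order terms affect the answer.

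This paper has two aims. The first is to solve the problem for all polynomials and all finite sums of analytic homogeneous functions. For a real symmetric matrix $H$ write $|H|=(H^2)^{1/2}$, and set
$$J_\phi(\xi)=\det\big(I+|\xi|^2|\phi''(\xi)|\big).$$
Our main result, Theorem \ref{main}, states that
\begin{equation}\label{formula}
\|T_{\phi,s}\|_{h^p\to h^p}\sim\sup_{|\xi|\ge1}|\xi|^{-s}J_\phi(\xi)^{\gamma},\qquad 0<p<\infty,
\end{equation}
with constants independent of the coefficients of $\phi$. In particular, for a real polynomial $P$, the operator $\la D\ra^{-s}e^{iP(D)}$ is bounded on $h^p$ if and only if
$$s\ge\gamma\cdot\max\{2j+\deg F:\ F\text{ is a nonzero }j\times j\text{ minor of }P'',\ 0\le j\le n\}.$$
The second aim is to apply the uniform estimates behind \eqref{formula} to phases that are only smooth, and to strongly singular integrals on Tang's weighted spaces.

Section 2 collects the known results that we use. In Section 3 we prove a nonstationary phase estimate which bounds an oscillatory integral by an average of integrals of the same kind. In Section 4 we deduce that the $L^2$ mass of the kernel stays near the complex gradient image of the phase, and we estimate the measure of this region. Section 5 gives two-sided bounds for multipliers with compact support. The main theorem is proved in Section 6, and Section 7 contains the applications.

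We do not try to cut the frequency space into boxes on which the phase is almost linear. We deform the domain of integration into $\C^n$, as in the saddle point method in several variables (see Malgrange \cite{Ma}), and then apply Cartwright's theorem on multivalent functions to a Laplace transform of the integral. The idea of using o-minimality to bound the changes of monotonicity of a parametric integral is taken from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Our measure estimate is in the spirit of Yomdin's quantitative Sard theorem \cite{YC}.

We assume $n\ge2$, except in Lemma \ref{iter}. The letter $C$ stands for constants which may change between occurrences. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Our conventions are $\Fi m(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}m(\xi)\,d\xi$ and $m(D)f=\Fi(m\hat f)$. The minor of size zero is $1$.

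\section{Preliminaries}

We begin with Hardy spaces. Let $A_u$, $1\le u<\infty$, be the Muckenhoupt class, and let $A_u^{loc}$ be defined by the same condition on cubes of volume at most one. For $\omega\in A_u^{loc}$ one sets $\|f\|_{h^p_\omega}=\|\mathcal Mf\|_{L^p_\omega}$, where
$$\mathcal Mf(x)=\sup\{|\varphi_t*f(x)|:\ 0<t<1,\ \varphi\in C_0^\infty(B(0,1)),\ \|\varphi\|_{C^{N_0}}\le1\},$$
$\varphi_t=t^{-n}\varphi(\cdot/t)$, and $N_0$ is large; see \cite{T}. For continuous $f$ we have $|f|\lesssim\mathcal Mf$.

Fix a smooth partition $1=\psi_0(\xi)+\sum_\mu\psi(\xi/\mu)$, where $\psi_0$ is supported in $\{|\xi|\le1\}$ and $\psi$ in $\{1/2\le|\xi|\le2\}$. Sums in $\mu$ always run over $1,2,4,\dots$. Given a large integer $N$, an \emph{atom} is a function $b$ supported in a cube $Q$ of sidelength $r\le2$, with $|b|\le\omega(Q)^{-1/p}$, whose moments up to order $N$ vanish if $r<1$.

\begin{lem}\label{hardy}
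Let $0<p\le1$ and $\omega\in A_u$. The following hold, with constants depending on $\omega$ only through a bound for its $A_u$ constant.
\begin{enumerate}
\item[(i)] Every $f\in h^p_\omega$ is a sum $\sum t_jb_j$ in $\mathcal S'$, where the $b_j$ are atoms and $\sum|t_j|^p\lesssim\|f\|_{h^p_\omega}^p$.
\item[(ii)] $\|f\|_{h^p_\omega}\sim\big\|\big(|\psi_0(D)f|^2+\sum_\mu|\psi(D/\mu)f|^2\big)^{1/2}\big\|_{L^p_\omega}$.
\item[(iii)] Convolution with a Schwartz function is bounded on $h^p_\omega$.
\end{enumerate}
\end{lem}

For (i) and (iii) see \cite{G,Bu1} and \cite[Theorem 5.1, Remark 5.1, Theorem 7.3]{T}. For (ii) see \cite{Bu2,Ry}.

For $m\in C_0^\infty$, let $\|m\|_{M_p}$ be the norm of $m(D)$ on $L^p$ if $1\le p\le\infty$, and put $\|m\|_{M_p}=\|\Fi m\|_p$ if $p<1$. When $m$ and $c$ are supported in a fixed ball,
\begin{equation}\label{conv}
\|\Fi(mc)\|_p\lesssim\|m\|_{M_p}\|\Fi c\|_p,\qquad0<p\le\infty;
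\end{equation}
see \cite[Section 1.5]{Tr}. By dilation and Lemma \ref{hardy}(ii), this has two consequences for $p<\infty$. First, $\|f\|_{h^p}\sim\|f\|_p$ if $\hat f$ is supported in a fixed ball or in an annulus $|\xi|\sim\mu\ge1$. Second, $m(D/\mu)$ has norm $\lesssim\|m\|_{M_p}$ on $h^p$ if $m$ is supported in a fixed annulus and $\mu\ge1$, or in a fixed ball and $\mu=1$.

We next fix the setting of Sections 3--5. Let $A\subset\R^n$ be a closed ball or a closed annulus. Let $\V$ be a finite dimensional real vector space of real valued analytic functions on a neighborhood of $A$. We may assume that $\V$ contains the linear functions. Choose $r_0>0$ so that all members of $\V$ are holomorphic on a connected neighborhood of
$$U=\{\zeta\in\C^n:\dist(\zeta,A)\le3r_0\}.$$
In those sections, constants may depend on $\V$, $A$ and $r_0$, but never on $\phi\in\V$.

Let $[H]_j$ denote the largest modulus of a $j\times j$ minor of $H$. If $H$ is real symmetric with singular values $\lambda_1\ge\dots\ge\lambda_n$, then $[H]_j\sim\lambda_1\cdots\lambda_j$, since both are comparable to the norm of $\bigwedge^jH$. Hence
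\begin{equation}\label{Lambda}
\Lambda(\phi):=\sup_A\det(I+|\phi''|)\sim\sum_{j=0}^nm_j,\qquad\text{where } m_j=m_j(\phi):=\sup_A[\phi'']_j.
\end{equation}
The minors of all $\phi''$, $\phi\in\V$, lie in one finite dimensional space of holomorphic functions. By equivalence of norms, for each $j\times j$ minor $F$ and each fixed ball $B'\subset A$,
\begin{equation}\label{norms}
\sup_U|\partial^\alpha F|\le C_\alpha m_j,\qquad\sup_{B'}[\phi'']_j\sim m_j.
\end{equation}

We also need some real analytic geometry. \emph{Subanalytic} will mean globally subanalytic, that is, definable in the structure $\R_{\rm an}$. \emph{Definable} will mean definable in the larger o-minimal structure $\R_{\rm an,exp}$ \cite{DM}. A family of sets or maps is subanalytic, or definable, if it is so jointly with the parameter. The map $(\phi,\zeta)\mapsto\phi(\zeta)$ is subanalytic on $\V\times U$, and so are its derivatives.

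\begin{lem}\label{tame}
\begin{enumerate}
\item[(i)] The members of a definable family have a bounded number of connected components. If they have dimension at most $n$ and lie in a fixed ball, their Hausdorff measures $\mathcal H^n$ are bounded.
\item[(ii)] A subanalytic family of nonempty sets has a subanalytic selection. A subanalytic map defined on a subset of $\R^n$ is $C^1$ on an open subset of full measure.
\item[(iii)] Let $X_\tau$ be a subanalytic family of compact sets, with finitely many subanalytic families of compact subsets. Then the parameter set splits into finitely many subanalytic pieces with the following property. For each piece there are a finite simplicial complex $\mathcal K$ and a subanalytic family of homeomorphisms $h_\tau:|\mathcal K|\to X_\tau$ which carry fixed subcomplexes onto the given subsets.
\item[(iv)] Smooth forms are absolutely integrable over continuous subanalytic simplices, and Stokes' formula holds for such simplices.
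\item[(v)] If $f(\tau,y)$ is subanalytic and integrable in $y$ for every $\tau$, then $\tau\mapsto\int f(\tau,y)\,dy$ is definable.
\end{enumerate}
\end{lem}

Parts (i)--(iii) are uniform finiteness, definable choice, cell decomposition, triviality and triangulation; see \cite{D}, and \cite{YC} for the measure bound. For (iv) see \cite{Pa,Hu}, and for (v) see \cite{CLR,CM}.

The last tool is Cartwright's theorem; see \cite[Theorem 2.3]{Ha}.

\begin{lem}\label{cart}
Let $f=\sum a_lw^l$ be holomorphic in $|w|<1$ and take no value more than $\kappa$ times. Then $|f(w)|\le C_\kappa(1-|w|)^{-2\kappa}\max_{l\le\kappa}|a_l|$.
\end{lem}

\section{A relative nonstationary phase estimate}

In this section we take $r_0=1$, which can be arranged by a dilation. Let $\Phi\in\V$ and $\eta\in\R^n$ satisfy
\begin{equation}\label{hyp}
|\nabla\Phi|\ge5\ \text{ on }U,\qquad\dist(\eta,A)\le1.
\end{equation}
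No upper bound on $\Phi$ is assumed. Put $B_\eta=\{\xi\in\R^n:|\xi-\eta|\le1\}$ and
$$\Psi(\zeta)=i\Phi(\zeta)-\sum_{l=1}^n(\zeta_l-\eta_l)^2,\qquad Z(t)=\int_{B_\eta}e^{t\Psi(\xi)}\,d\xi\quad(t>0).$$
For $j\ge1$ and $\re z>0$ define
\begin{equation}\label{G}
G_j(z)=\int_{B_\eta}\frac{d\xi}{(z-\Psi(\xi))^j}=\frac1{(j-1)!}\int_0^\infty e^{-zt}t^{j-1}Z(t)\,dt.
\end{equation}

\begin{lem}\label{cont}
Each $G_j$ extends holomorphically to $\re z>-1$. For fixed $j$, as $(\Phi,\eta)$ runs through the pairs satisfying \eqref{hyp}, these extensions belong to finitely many definable families. Moreover,
\begin{equation}\label{inv}
t^nZ(t)=\frac{n!}{2\pi}\int_\R e^{t(-1/2+iy)}G_{n+1}(-1/2+iy)\,dy.
\end{equation}
\end{lem}

\begin{proof}
Set
$$X=\{\zeta\in\C^n:|\zeta-\eta|\le2,\ \re\Psi(\zeta)\le0\},\qquad Y=\{\zeta\in X:\re\Psi(\zeta)\le-1\}.$$
Since $\Phi$ is real at real points, $B_\eta\subset X$ and $\partial B_\eta\subset Y$. By \eqref{hyp}, $|\nabla\Psi|\ge1$ for $|\zeta-\eta|\le2$.

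Move the points of $B_\eta$ for time one along the field $-\overline{\nabla\Psi}/|\nabla\Psi|$. The speed is one, so they stay in $\{|\zeta-\eta|\le2\}$. The derivative of $\Psi$ along the flow is $-|\nabla\Psi|\le-1$. Thus $B_\eta$ stays in $X$, its boundary stays in $Y$, and at time one all of $B_\eta$ lies in $Y$. Consequently the class of $B_\eta$ in $H_n(X,Y)$ is zero.

The flow need not be subanalytic, so we use only this homological conclusion. Apply Lemma \ref{tame}(iii) to $(X,Y,B_\eta,\partial B_\eta)$ with parameter $\tau=(\Phi,\eta)$, and consider one piece of the parameter set. Under $h_\tau$, the oriented ball $B_\eta$ corresponds to a simplicial chain $\beta$ of $\mathcal K$ with coefficients $\pm1$. Only finitely many $\beta$ can occur. For each of them, fix a simplicial $n$-chain $\Gamma$, in the subcomplex corresponding to $Y$, such that $\beta-\Gamma$ is a boundary in $\mathcal K$.

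Write $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n$. If $f$ is holomorphic near $X$, then $f\,d\zeta$ is closed, and Stokes' formula gives $\int_{B_\eta}f\,d\xi=\int_{h_\tau\Gamma}f\,d\zeta$. In particular,
$$Z(t)=\int_{h_\tau\Gamma}e^{t\Psi}\,d\zeta,\qquad G_j(z)=\int_{h_\tau\Gamma}\frac{d\zeta}{(z-\Psi)^j}\quad(\re z>0).$$
Because $\re\Psi\le-1$ on $h_\tau\Gamma$, the last integral is holomorphic in $\re z>-1$. It is a fixed linear combination of integrals, over standard simplices, of the subanalytic functions $(z-\Psi(h_\tau(y)))^{-j}\det h_\tau'(y)$. By Lemma \ref{tame}(v) it is definable in $(\tau,z)$.

Finally, for $\re a\le-1$, Laplace inversion gives
$$t^ne^{ta}=\frac{n!}{2\pi}\int_\R\frac{e^{t(-1/2+iy)}}{(-1/2+iy-a)^{n+1}}\,dy.$$
Taking $a=\Psi(\zeta)$ and integrating over $h_\tau\Gamma$, we obtain \eqref{inv}.
\end{proof}

The next proposition is the key to the paper. Its right side involves $Z$ itself, which will allow us to use Plancherel's theorem after the exponential decay has been gained.

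\begin{prop}\label{rel}
There is a constant $C$ such that, whenever \eqref{hyp} holds,
$$t^n|Z(t)|\le Ce^{-t/2}\int_0^\infty e^{-v}v^{n-1}|Z(v)|\,dv,\qquad t>0.$$
\end{prop}

\begin{proof}
By Lemmas \ref{cont} and \ref{tame}(i), the level sets of $G_{n+1}$ in $\re z>-1$ have at most $\kappa$ components, where $\kappa$ is independent of $\Phi$, $\eta$ and the level. Hence $G_{n+1}$ is either constant or takes no value more than $\kappa$ times. Apply Lemma \ref{cart} to $G_{n+1}(2+iy+3w)$ at $w=-5/6$. Since $G_j'=-jG_{j+1}$, we get
\begin{equation}\label{shift}
|G_{n+1}(-1/2+iy)|\le C\sum_{j=n}^{n+\kappa}|G_{j+1}(2+iy)|,\qquad y\in\R.
\end{equation}
This inequality is trivial in the constant case.

Let $n\le j\le n+\kappa$. By the same two lemmas, the real and imaginary parts of $G_{j+1}(2+iy)$ change sign a bounded number of times as $y$ runs over $\R$. So the real and imaginary parts of $G_j(2+iy)$ have a bounded number of intervals of monotonicity. Together with \eqref{G}, this gives
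\begin{align*}
\int_\R|G_{j+1}(2+iy)|\,dy&\le C\sup_y|G_j(2+iy)|\\
&\le C\int_0^\infty e^{-2v}v^{j-1}|Z(v)|\,dv\le C\int_0^\infty e^{-v}v^{n-1}|Z(v)|\,dv.
\end{align*}
The proposition now follows from \eqref{inv} and \eqref{shift}.
\end{proof}

\section{Concentration of the kernel}

In this section we locate the $L^2$ mass of the kernel
$$K_{\phi,c}=\Fi(ce^{i\phi}),\qquad\phi\in\V.$$
For $R>0$ let
$$E_R=E_R(\phi)=\{x\in\R^n:\ |x+\nabla\phi(\zeta)|\le R\text{ for some }\zeta\in U\}.$$

\begin{prop}\label{conc}
For every smooth $c$ supported in $A$ and every $R>0$,
$$\|K_{\phi,c}\|_{L^2(\R^n\setminus E_R)}\le Ce^{-R/C}\|\Fi c\|_1+C\int_{|y|>R/2}|\Fi c(y)|\,dy.$$
\end{prop}

\begin{proof}
A fixed dilation changes only the constants, so we may take $r_0=1$. Let $t\ge1$ and $g(\xi)=e^{-t|\xi|^2}1_{\{|\xi|\le1\}}$. For real $\eta$ with $\dist(\eta,A)\le1$ and $x\in\R^n$, put
$$Z_x(v)=\int_{B_\eta}e^{iv(\phi(\xi)+x\cdot\xi)/t}e^{-v|\xi-\eta|^2}\,d\xi.$$
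Then $Z_x(t)=(2\pi)^nK_{\phi,g(\cdot-\eta)}(x)$. By Plancherel's theorem, the $L^2(dx)$ norm of $Z_x(v)$ is at most $C(t/v)^{n/2}$.

If $x\notin E_{5t}$, then $\Phi(\zeta)=(\phi(\zeta)+x\cdot\zeta)/t$ satisfies \eqref{hyp}. Proposition \ref{rel} and Minkowski's inequality give
$$\|K_{\phi,g(\cdot-\eta)}\|_{L^2(\R^n\setminus E_{5t})}\le Ct^{-n}e^{-t/2}\int_0^\infty e^{-v}v^{n-1}(t/v)^{n/2}\,dv\le Ct^{-n/2}e^{-t/2}.$$
Now set
$$w(\xi)=\Big(\int g\Big)^{-1}\int_{\dist(\eta,A)\le1}g(\xi-\eta)\,d\eta.$$
We have $0\le w\le1$, $w=1$ on $A$, and $\int g\sim t^{-n/2}$. Hence
$$\|K_{\phi,w}\|_2\le C,\qquad\|K_{\phi,w}\|_{L^2(\R^n\setminus E_{5t})}\le Ce^{-t/2}.$$

Suppose $R\ge10$ and take $t=R/10$. Since $c=cw$, we have $K_{\phi,c}=\Fi c*K_{\phi,w}$. If $x\notin E_R$ and $|y|\le R/2$, then $x-y\notin E_{5t}$. Splitting the convolution at $|y|=R/2$ and using Minkowski's inequality proves the assertion. For $R<10$ it follows from $\|c\|_2\lesssim\|\Fi c\|_1$.
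\end{proof}

Although $E_R$ is defined by means of complex points, its measure is controlled by the real Hessian.

\begin{lem}\label{vol}
We have $|E_R|\le C\sum_{j=0}^nm_jR^{n-j}$. In particular, for $R\ge1$,
\begin{equation}\label{vol2}
|E_R|\lesssim R^n+\Lambda(\phi)R^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $F(\zeta,w)=-\nabla\phi(\zeta)+Rw$ on $U\times\{w\in\C^n:|w|\le1\}$. The set $E_R$ consists of the real points of the image of $F$. By Lemma \ref{tame}(ii), there is a map $h$ on $E_R$, subanalytic in $(\phi,R,x)$, such that $F(h(x))=x$. This map is injective, and $\mathcal H^n(h(E_R))\le C$ by Lemma \ref{tame}(i).

For almost every $x\in E_R$, the chain rule gives $F'(h(x))h'(x)=I$. Here $F'=(-\phi'',RI)$ is a complex $n\times2n$ matrix, and $h'$ is a complex $2n\times n$ matrix. By \eqref{norms}, each $n\times n$ minor of $F'$ has modulus at most $C\sum_jm_jR^{n-j}$. Each $n\times n$ minor of $h'$ is bounded by a constant times the $n$-dimensional Jacobian ${\rm Jac}\,h$ of $h$, viewed as a map into $\R^{4n}$. The Cauchy--Binet formula therefore gives
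$$1\le C\Big(\sum_jm_jR^{n-j}\Big)\,{\rm Jac}\,h(x).$$
Integrate over $E_R$ and apply the area formula.
\end{proof}

Let $0<p\le2$ and $R_0\ge1$. H\"older's inequality on the sets $E_{2R}\setminus E_R$ and Lemma \ref{vol} show that, for any function $K$,
\begin{equation}\label{holder}
\|K\|^p_{L^p(\R^n\setminus E_{R_0})}\lesssim\sum_{R=R_0,\,2R_0,\,4R_0,\dots}\big(\Lambda(\phi)R^n\big)^{1-p/2}\|K\|^p_{L^2(\R^n\setminus E_R)}.
\end{equation}
Take $R_0=1$ and $K=K_{\phi,c}$. Using Proposition \ref{conc} outside $E_1$, and H\"older's inequality and Plancherel's theorem on $E_1$, we obtain the following.

\begin{cor}\label{upper}
For $0<p\le2$ there is $L=L(n,p)$ such that
$$\|K_{\phi,c}\|_p\le C\Lambda(\phi)^{1/p-1/2}\|c\|_{C^L}$$
for all $\phi\in\V$ and all smooth $c$ supported in $A$.
\end{cor}

\section{Multipliers with compact support}

In this section we show that Corollary \ref{upper} is sharp for every phase. We first prove a stationary phase estimate in which the eigenvalues of the Hessian may have unrelated sizes. For other uniform stationary phase estimates, see \cite{ABZ,OL}. Write $\Delta_j(H)$ for the leading principal $j\times j$ minor of $H$.

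\begin{lem}\label{iter}
Let $0\le k\le n$ and $\lambda_1\ge\dots\ge\lambda_k\ge1$. Let $\Phi$ be real and smooth on $B(\xi_0,2\rho)\subset\R^n$. Suppose that on this ball, for $1\le j\le k$ and every $j\times j$ minor $F$ of $\Phi''$,
\begin{equation}\label{flag}
|\Delta_j(\Phi'')|\ge C_*^{-1}\lambda_1\cdots\lambda_j,\qquad|\partial^\alpha F|\le C_\alpha\lambda_1\cdots\lambda_j.
\end{equation}
Then, for smooth $c$ supported in $B(\xi_0,\rho)$,
$$\Big|\int e^{i\Phi}c\,d\xi\Big|\le C(\lambda_1\cdots\lambda_k)^{-1/2}.$$
The constant depends only on $n$, $\rho$, the constants in \eqref{flag}, and bounds for $c$ and its derivatives.
\end{lem}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. By \eqref{flag} with $j=1$, the derivatives of $\Phi/\lambda_1$ of order at least two are bounded, and $|\partial_1^2\Phi|\sim\lambda_1$. After a partition of unity and a translation, we may assume that $c$ is supported in $B(0,\delta)$, where $\delta$ is a small constant.

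Suppose first that $|\partial_1\Phi(0)|\ge C'\delta\lambda_1$, with $C'$ large and independent of $\delta$. Then $|\partial_1\Phi|\ge\delta\lambda_1$ on the support of $c$. Integration by parts in $\xi_1$ gives the bound $C\lambda_1^{-k}$, which suffices.

Otherwise write $\xi=(\xi_1,\xi')$. For $|\xi'|<2\delta$ the equation $\partial_1\Phi=0$ has a solution $\xi_1=h(\xi')=O(\delta)$, and $h$ has bounded derivatives. Put $\tilde\Phi(\xi')=\Phi(h(\xi'),\xi')$. Taylor's formula gives
$$\Phi(h(\xi')+t,\xi')=\tilde\Phi(\xi')\pm\lambda_1t^2\Theta(t,\xi'),$$
where $\Theta\sim1$ has bounded derivatives. For small $\delta$ we may substitute $v=t\Theta^{1/2}$, and we obtain
$$\int e^{i\Phi}c\,d\xi_1=e^{i\tilde\Phi(\xi')}\int e^{\pm i\lambda_1v^2}c_1(v,\xi')\,dv=:\lambda_1^{-1/2}e^{i\tilde\Phi(\xi')}\tilde c(\xi').$$
The function $\tilde c$ is supported in $|\xi'|<\delta$. It is bounded together with its derivatives, by van der Corput's lemma with the amplitudes $\partial_{\xi'}^\alpha c_1$. If $k=1$, we are done.

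The matrix $\tilde\Phi''$ is the Schur complement of the entry $\partial_1^2\Phi$ in $\Phi''$, evaluated at $(h(\xi'),\xi')$. Each of its $j\times j$ minors is therefore a $(j+1)\times(j+1)$ minor of $\Phi''$ divided by $\partial_1^2\Phi$, and leading principal minors correspond to each other. So $\tilde\Phi$ satisfies \eqref{flag} with $\lambda_2,\dots,\lambda_k$, and the induction hypothesis finishes the proof.
\end{proof}

\begin{lem}\label{lower}
Fix a ball $B'\subset A$. There is a nonzero $c_*\in C_0^\infty$ with the following property. For every $\phi\in\V$, some translate $c$ of $c_*$ is supported in $B'$ and satisfies
$$\|K_{\phi,c}\|_\infty\lesssim\Lambda(\phi)^{-1/2},\qquad\|K_{\phi,c}\|_p\gtrsim\Lambda(\phi)^{1/p-1/2}\quad(0<p\le2).$$
\end{lem}

\begin{proof}
Let $B''$ be the open ball concentric with $B'$ and of half its radius. On the connected manifold $SO(n)\times B''$ consider the functions
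$$f_j(O,\xi)=\Delta_j(O^T\phi''(\xi)O).$$
They lie in a fixed finite dimensional space of bounded real analytic functions. By diagonalization and \eqref{norms}, $\sup|f_j|\sim m_j$.

A product of nonzero analytic functions is nonzero. By compactness of the unit sphere of this space, it follows that $\sup\prod|f_j|\gtrsim\prod\sup|f_j|$, where the products are over those $j$ with $m_j\ne0$. Hence there is a point $(O,\xi_0)$ at which $|f_j|\gtrsim m_j$ for all $j$ at once. Rotate the coordinates by $O$. By \eqref{norms}, we have $|\Delta_j(\phi'')|\gtrsim m_j$ on a ball $B(\xi_0,2\rho)\subset B'$, with $\rho$ independent of $\phi$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the singular values of $\phi''(\xi_0)$, and suppose that exactly $k$ of them are at least $1$. Then $m_j\sim\lambda_1\cdots\lambda_j$ for all $j$, so $\Lambda(\phi)\sim\lambda_1\cdots\lambda_k$. For every $x$, the phase $\phi(\xi)+x\cdot\xi$ satisfies \eqref{flag}. Take a nonzero radial $c_*\in C_0^\infty(B(0,\rho))$ and $c=c_*(\cdot-\xi_0)$. Lemma \ref{iter} gives the first estimate. The second follows from
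$$1\sim\|K_{\phi,c}\|_2^2\le\|K_{\phi,c}\|_\infty^{2-p}\|K_{\phi,c}\|_p^p.\qedhere$$
\end{proof}

We can now prove the local form of the main result.

\begin{thm}\label{local}
Let $0<p\le\infty$, and let $\beta\not\equiv0$ be smooth and supported in $A$. Then
$$\|\beta e^{i\phi}\|_{M_p}\sim\sup_A\det(I+|\phi''|)^{|1/p-1/2|}\qquad\text{for all }\phi\in\V.$$
The constant in the upper bound is at most $C\|\beta\|_{C^L}$, with $L=L(n,p)$.
\end{thm}

\begin{proof}
For $p\le1$ the upper bound is Corollary \ref{upper}. For $p>1$ it follows by interpolation with $L^2$ and duality.

For the lower bound we may assume $p\le2$, by duality. Choose a closed ball $B'$ on which $\beta$ has no zero, and let $c$ be given by Lemma \ref{lower}. By \eqref{conv},
$$\Lambda(\phi)^{1/p-1/2}\lesssim\|K_{\phi,c}\|_p\lesssim\|\beta e^{i\phi}\|_{M_p}\|\Fi(c/\beta)\|_p\lesssim\|\beta e^{i\phi}\|_{M_p}.\qedhere$$
\end{proof}

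\section{Boundedness on $h^p(\R^n)$}

In this section we prove \eqref{formula}. Let $\V$ be spanned by finitely many real valued functions which are analytic on $\R^n\setminus\{0\}$ and positively homogeneous, of arbitrary real degrees. The real polynomials of degree at most $d$ form such a space. Take $A=\{1/2\le|\xi|\le2\}$, and note that $\phi_\mu(\xi):=\phi(\mu\xi)$ belongs to $\V$ whenever $\phi$ does.

\begin{lem}\label{growth}
There is a finite set $\Sigma\subset\R\setminus\{0\}$ such that for each $\phi\in\V$ there are numbers $c_0\ge1$ and $c_\tau\ge0$ with
$$\sup_{\mu/2\le|\xi|\le2\mu}J_\phi(\xi)\sim\Lambda(\phi_\mu)\sim\Lambda_\mu:=c_0+\sum_{\tau\in\Sigma}c_\tau\mu^\tau,\qquad\mu>0.$$
The constants are independent of $\phi$ and $\mu$.
\end{lem}

\begin{proof}
The first relation follows from $\phi_\mu''(\xi)=\mu^2\phi''(\mu\xi)$. The minors of the Hessians lie in a finite direct sum of finite dimensional spaces of homogeneous functions with distinct degrees. On this direct sum, $\sup_A|F|$ is equivalent to the sum of the corresponding norms of the homogeneous components of $F$. When $\phi$ is replaced by $\phi_\mu$, the component of degree $l$ of a $j\times j$ minor is multiplied by $\mu^{2j+l}$. Now use \eqref{Lambda}.
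\end{proof}

\begin{lem}\label{piece}
Let $0<q\le2$, and let $\beta$ range over a bounded set of smooth functions supported in $A$. Let $b$ be supported in a cube of sidelength $S$, with $|b|\le S^{-n/q}$. If $S<1$, assume that its moments up to order $N$ vanish. Then
$$\|K_{\phi,\beta\hat b}\|_q\lesssim\Lambda(\phi)^{1/q-1/2}\min(1,S)^{N+1+n-n/q}.$$
\end{lem}

\begin{proof}
We may center the cube at the origin. Take $\tilde\psi\in C_0^\infty$ equal to $1$ on $A$. If $S\ge1$, then $|\tilde\psi(D)b(x)|\le C_LS^{-n/q}(1+|x|/S)^{-L}$ for all $L$. If $S<1$, Taylor's formula gives $|\tilde\psi(D)b(x)|\le C_LS^{N+1+n-n/q}(1+|x|)^{-L}$. Apply \eqref{conv} and Theorem \ref{local}.
\end{proof}

\begin{prop}\label{suff}
Let $0<p<\infty$ and $\phi\in\V$. Let $a$ be smooth, vanish for $|\xi|\le1$, and satisfy
\begin{equation}\label{symb}
|\partial^\alpha a(\xi)|\le C_\alpha|\xi|^{-|\alpha|}\Lambda_{|\xi|}^{-\gamma}.
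\end{equation}
Then $T=a(D)e^{i\phi(D)}$ is bounded on $h^p$. Its norm is at most $C\max_{|\alpha|\le L}C_\alpha$, with $C$ and $L$ independent of $\phi$ and $a$.
\end{prop}

\begin{proof}
Suppose first that $p\le1$, and put $T_\mu=\psi(D/\mu)T$. Each $T_\mu$ is convolution with a Schwartz function, so it may be applied term by term to an atomic decomposition. By Lemma \ref{hardy}, it suffices to prove
\begin{equation}\label{goal}
\Big\|\Big(\sum_\mu|T_\mu b|^2\Big)^{1/2}\Big\|_p\lesssim1
\end{equation}
for an atom $b$ on a cube of sidelength $r$ centered at the origin.

Put
$$S=\mu r,\qquad b_\mu=\mu^{-n/p}b(\cdot/\mu),\qquad a_\mu(\xi)=\Lambda_\mu^\gamma\psi(\xi)a(\mu\xi).$$
The functions $a_\mu$ are uniformly smooth, and
$$\mu^{-n/p}T_\mu b(x/\mu)=\Lambda_\mu^{-\gamma}K(x),\qquad K=K_{\phi_\mu,\,a_\mu\hat b_\mu}.$$
For large $N$, Lemma \ref{piece} gives $\sum_{S<1}\|T_\mu b\|_p^p\lesssim1$.

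Let $S\ge1$, and put $R_0=4\sqrt nS$ and $\Omega_\mu=\mu^{-1}E_{R_0}(\phi_\mu)$. The function $b_\mu$ is supported in $|y|\le R_0/4$, and $\|b_\mu\|_1\le1$. So Proposition \ref{conc} gives $\|K\|_{L^2(\R^n\setminus E_R)}\le C_LR^{-L}$ for $R\ge R_0$. By \eqref{holder},
\begin{equation}\label{out}
\|T_\mu b\|_{L^p(\R^n\setminus\Omega_\mu)}\lesssim S^{-1}.
\end{equation}
On the other hand, $\|K\|_2\lesssim\|b_\mu\|_2\le S^{-n\gamma}$. H\"older's inequality and \eqref{vol2} give
\begin{equation}\label{in}
\|T_\mu b\|_{L^p(\Omega_\mu)}\lesssim\Lambda_\mu^{-\gamma}(S^n+\Lambda_\mu S^{n-1})^\gamma S^{-n\gamma}=(\Lambda_\mu^{-1}+S^{-1})^\gamma.
\end{equation}
The $p$th powers of the bounds in \eqref{out} are summable over $S\ge1$. To treat the sets $\Omega_\mu$, let
$$\mathcal J=\{\mu:\ \mu r\ge c_0,\ \text{and }c_\tau\mu^\tau\le c_0\text{ for all }\tau\in\Sigma\}.$$
This is a set of consecutive dyadic numbers, possibly empty or infinite.

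\emph{Case I: $S\ge1$ and $\mu\notin\mathcal J$.} Either $\Lambda_\mu\ge c_0>S$, or $\Lambda_\mu\ge c_\tau\mu^\tau>1$ for some $\tau\in\Sigma$. Thus the sum of $\Lambda_\mu^{-\gamma p}$ over these $\mu$ is dominated by finitely many geometric series, with fixed ratios and with terms at most one. By \eqref{in}, these $\mu$ make a bounded contribution to \eqref{goal}.

\emph{Case II: $\mu\in\mathcal J$.} By \eqref{norms}, the entries of $\phi_\mu''$ are $O(c_0)$ on $U$. Hence, for a fixed unit vector $e$,
$$\Omega_\mu\subset B(-\nabla\phi(\mu e),Cr),\qquad|\nabla\phi(2\mu e)-\nabla\phi(\mu e)|\lesssim c_0/\mu.$$
Since $\sum_{\mu\in\mathcal J}c_0/\mu\le2r$, all these sets $\Omega_\mu$ lie in one ball $B^*$ of radius $Cr$. By H\"older's inequality and Plancherel's theorem,
$$\Big\|\Big(\sum_{\mu\in\mathcal J}|T_\mu b|^2\Big)^{1/2}\Big\|_{L^p(B^*)}\lesssim r^{n\gamma}\|b\|_2\le1.$$
This proves \eqref{goal}.

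For $1<p<2$, consider the symbols $a_z=a\,\Lambda_{|\xi|}^{\gamma-z/2}$, $0\le\re z\le1$. They are uniformly bounded. On $\re z=1$ they satisfy \eqref{symb} for $p=1$, with constants of polynomial growth in $z$, because $|\partial^\alpha\Lambda_{|\xi|}|\lesssim|\xi|^{-|\alpha|}\Lambda_{|\xi|}$. Interpolation between $L^2\to L^2$ and $H^1\to L^1$ \cite{FS} gives the $L^p$ bound at $z=2\gamma$, where $a_z=a$. The case $p=2$ is trivial, and $p>2$ follows by duality.
\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Let $\V$ be spanned by finitely many real valued, analytic, positively homogeneous functions on $\R^n\setminus\{0\}$. Let $0<p<\infty$ and $s\in\R$. Then, for all $\phi\in\V$,
$$\|T_{\phi,s}\|_{h^p\to h^p}\sim\sup_{|\xi|\ge1}|\xi|^{-s}\det\big(I+|\xi|^2|\phi''(\xi)|\big)^{|1/p-1/2|}.$$
The constants depend only on $\V$, $p$, $s$ and $\chi$, and the two sides are finite or infinite together.
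\end{thm}

\begin{proof}
By Lemma \ref{growth} and $\Lambda_{2\mu}\sim\Lambda_\mu$, the right side is comparable to $\mathcal N=\sup_{\mu\ge4}\mu^{-s}\Lambda_\mu^\gamma$. If $\mathcal N<\infty$, then $\mathcal N^{-1}\chi(\xi)\la\xi\ra^{-s}$ satisfies \eqref{symb}. This gives the upper bound.

For the lower bound we may assume $p\le2$. Let $\mu\ge4$, choose $c$ for $\phi_\mu$ by Lemma \ref{lower}, and define
\begin{equation}\label{test}
\hat f(\xi)=\mu^{-s}\la\xi\ra^sc(\xi/\mu).
\end{equation}
Then $\|f\|_{h^p}\lesssim\mu^{n-n/p}$ and $T_{\phi,s}f(x)=\mu^{n-s}K_{\phi_\mu,c}(\mu x)$. Therefore
$$\|T_{\phi,s}f\|_{h^p}\gtrsim\|T_{\phi,s}f\|_p\gtrsim\mu^{n-n/p}\mu^{-s}\Lambda_\mu^\gamma.$$
Taking the supremum in $\mu$ completes the proof.
\end{proof}

For a fixed $\phi\in\V$, let $\nu(\phi)$ be the largest number $2j+l$ such that some $j\times j$ minor of $\phi''$, $0\le j\le n$, has a nonzero homogeneous component of degree $l$. The proof of Lemma \ref{growth} shows that $\Lambda_\mu\sim\mu^{\nu(\phi)}$ for $\mu\ge1$, with constants now depending on $\phi$.

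\begin{cor}\label{order}
For $0<p<\infty$, the operator $T_{\phi,s}$ is bounded on $h^p$ if and only if $s\ge\nu(\phi)\,|1/p-1/2|$.
\end{cor}

The classical results correspond to $\nu(|\xi|^\theta)=n\theta$ for $0<\theta\ne1$ and $\nu(|\xi|)=n-1$.

\section{Applications}

In this section we consider dispersive equations, smooth phases, and strongly singular integrals on weighted local Hardy spaces.

Let $P$ be a real polynomial, and let $k$ be the maximal rank of $P''$. For $0\le j\le k$, let $\nu_j$ be $2j$ plus the largest degree of a $j\times j$ minor of $P''$. Thus $\nu(P)=\max_j\nu_j$.

\begin{thm}\label{poly}
Let $0<p<\infty$ and $s\in\R$.
\begin{enumerate}
\item[(i)] For all real polynomials $P$ of degree at most $d$,
$$\|\la D\ra^{-s}e^{iP(D)}\|_{h^p\to h^p}\sim\sup_{|\xi|\ge1}|\xi|^{-s}J_P(\xi)^\gamma,$$
with constants depending only on $n$, $d$, $p$ and $s$.
\item[(ii)] For a fixed $P$ and $t\ne0$, the operator $\la D\ra^{-s}e^{itP(D)}$ is bounded on $h^p$ if and only if $s\ge\nu(P)\gamma$. In that case its norm is comparable to $(1+|t|)^{k\gamma}$, uniformly in $t$.
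\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{local} on the ball $|\xi|\le2$. By \eqref{norms}, the multiplier $(1-\chi)\la\xi\ra^{-s}e^{iP}$ has norm $\lesssim\Lambda_1^\gamma$ on $h^p$. It annihilates the test functions \eqref{test}. So (i) follows from Theorem \ref{main} and its proof. For (ii), use (i) and
$$\sup_{\mu/2\le|\xi|\le2\mu}J_{tP}(\xi)\sim\sum_{j=0}^k|t|^j\mu^{\nu_j},\qquad\mu\ge1.\qedhere$$
\end{proof}

\noindent{\bf Remark 7.1.} For $P=\xi_1^d+\xi_1^l\xi_2$ on $\R^2$, with $1\le l<d$, we have $\det P''=-l^2\xi_1^{2l-2}$. Hence $\nu(P)=\max(d,2l+2)$, whereas Miyachi's theorem gives $2d$. The Perazzo cubic $\xi_1\xi_4^2+\xi_2\xi_4\xi_5+\xi_3\xi_5^2$ cannot be written in fewer than five linear variables, but its Hessian has maximal rank $4$. Its exponent is $\nu=12$, whereas Miyachi's theorem gives $15$.

\medskip

Since Theorem \ref{local} is uniform over polynomials, it also determines the critical order for phases which are only smooth.

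\begin{thm}\label{smooth}
Let $\phi$ be real and smooth on $\R^n$, with $|\partial^\alpha\phi(\xi)|\le C_\alpha\la\xi\ra^{\theta-|\alpha|}$ for some $\theta$ and all $\alpha$. Put
$$\nu=\limsup_{|\xi|\to\infty}\frac{\log J_\phi(\xi)}{\log|\xi|}.$$
For $0<p<\infty$, the operator $T_{\phi,s}$ is bounded on $h^p$ if $s>\nu\gamma$, and unbounded if $s<\nu\gamma$.
\end{thm}

\begin{proof}
Fix $\epsilon>0$ and an integer $d\ge\theta/\epsilon$, $d\ge2$. Let $\rho=\mu^{-\epsilon}/4$. For $1/2\le|\xi_0|\le2$, Taylor's formula gives
$$\phi(\mu(\xi_0+\rho y))=P(y)+e(y),\qquad|y|\le1,$$
where $\deg P\le d$, and $e$ and its derivatives are bounded uniformly in $\mu$ and $\xi_0$. A bounded perturbation of a symmetric matrix moves each eigenvalue by a bounded amount. So, taking $A$ to be the unit ball in the definition of $\Lambda(P)$,
\begin{equation}\label{sandwich}
\mu^{-2n\epsilon}J_\phi(\mu\xi_0)\lesssim\Lambda(P)\lesssim\mu^{\nu+\epsilon}.
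\end{equation}

Let $m$ be the multiplier of $T_{\phi,s}$. Split $\psi(\xi)m(\mu\xi)$ into $O(\rho^{-n})$ pieces supported in balls $B(\xi_0,\rho)$. Rescale each piece, absorb $e^{ie(y)}$ into the amplitude, and apply Theorem \ref{local}. This gives
$$\|\psi(\cdot)m(\mu\,\cdot)\|_{M_p}\le C_\epsilon\mu^{-s+\nu\gamma+C(n,p)\epsilon}.$$
If $s>\nu\gamma$ and $\epsilon$ is small, these norms decay geometrically, and $T_{\phi,s}$ is bounded.

Conversely, suppose that $T_{\phi,s}$ is bounded. We may assume $p\le2$. For large $\mu$, choose $c$ for $P$ by Lemma \ref{lower}, and define $f$ by
$$\hat f(\xi)=\mu^{-s}\la\xi\ra^sc(y)e^{-ie(y)},\qquad\xi=\mu(\xi_0+\rho y).$$
Then
$$\|f\|_{h^p}\sim\|f\|_p\lesssim(\mu\rho)^{n-n/p},\qquad\|T_{\phi,s}f\|_p\gtrsim(\mu\rho)^{n-n/p}\mu^{-s}\Lambda(P)^\gamma.$$
By \eqref{sandwich}, $s\ge(\nu-2n\epsilon)\gamma$. Let $\epsilon\to0$.
\end{proof}

We turn to strongly singular integrals. Let $\phi$ be a finite sum of real analytic homogeneous functions, whose highest degree is $\theta\in(0,1)$. Let $\mathcal K_s$ be the convolution kernel of $T_{\phi,s}$, and let $v\in C_0^\infty$ equal $1$ near the origin. Put
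$$T^vf=(v\mathcal K_s)*f.$$
Each derivative lowers the order of the multiplier by at least $1-\theta$, so $(1-v)\mathcal K_s$ is a Schwartz function. The cutoff is needed because local weights may grow exponentially. To leading order, the kernel studied in \cite{Ch,T} corresponds to $\phi=c|\xi|^\theta$ and $s=n\theta/2$; see \cite{W}. We shall use the standard properties of $A_u$ weights found in \cite{GR}.

\begin{thm}\label{weighted}
Let $0<p\le1$, $0<\sigma\le1-p/2$ and $1\le u<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $W\in A_u^{loc}$, the operator $T^v$ is bounded on $h^p_\omega$, where $\omega=W^\sigma$, with norm controlled by a bound for the $A_u^{loc}$ constant of $W$.
\item[(ii)] $sp\ge\nu(\phi)(1-\sigma-p/2)+n\theta u\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $T=T_{\phi,s}$, $T_\mu=\psi(D/\mu)T$ and $\nu=\nu(\phi)$. If $W\in A_u$, then $\omega\in A_u$. By Lemma \ref{hardy}(iii), bounds for $T$ and for $T^v$ are then equivalent.

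\emph{(ii) implies (i).} Suppose first that $W\in A_u$. By Lemma \ref{hardy}, it suffices to show that $\sum_\mu\|T_\mu b\|^p_{L^p_\omega}\lesssim1$ for an atom $b$ on a cube $Q$ of sidelength $r$. After translating $b$ and $W$, we may assume that $Q$ is centered at the origin. Put $S=\mu r$ and $q=p/(1-\sigma)$, so that $q\le2$.

The reverse Jensen inequality gives $\omega(Q)\gtrsim W(Q)^\sigma|Q|^{1-\sigma}$. Hence $|b|\lesssim W(Q)^{-\sigma/p}r^{-n/q}$. After rescaling, Lemma \ref{piece} and (ii) give
$$\|T_\mu b\|_q^p\lesssim W(Q)^{-\sigma}\mu^{-sp+\nu(1-\sigma-p/2)}\min(1,S)^{N'}\le W(Q)^{-\sigma}\mu^{-n\theta u\sigma}\min(1,S)^{N'}.$$
Here $N'$ can be made as large as we wish by the choice of $N$.

Let $B_\mu=B(0,C(S+\mu^\theta)/\mu)$, with $C$ large. Then $W(B_\mu)\lesssim(1+\mu^\theta/S)^{nu}W(Q)$. By H\"older's inequality,
$$\int_{B_\mu}|T_\mu b|^p\omega\le\|T_\mu b\|_q^p\,W(B_\mu)^\sigma\lesssim\min(1,S)^{N'}(\mu^{-\theta}+S^{-1})^{nu\sigma}.$$
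The sum of these terms over $\mu$ is bounded uniformly in $r$.

Note that (ii) implies $s>0$. For $x\notin B_\mu$, integration by parts in the kernel of $T_\mu$, together with the moment conditions when $S<1$, gives
$$|T_\mu b(x)|\le C_L\,\omega(Q)^{-1/p}S^n\min(1,S)^{N+1}(\mu|x|)^{-L}.$$
Also $\omega(B(0,R/\mu))\lesssim(R/S)^{nu}\omega(Q)$ for $R\ge S$. Summing over dyadic annuli, with $L$ and $N$ large, we get $\int_{\R^n\setminus B_\mu}|T_\mu b|^p\omega\lesssim\mu^{-\theta}$. This settles the case $W\in A_u$.

Now let $W\in A_u^{loc}$. Let $\{\eta_j\}_{j\in\mathbb Z^n}$ be a partition of unity by translates of one function in $C_0^\infty$. Both $\mathcal M(\eta_jf)$ and $\mathcal M(T^v(\eta_jf))$ are supported in a cube $Q_j$ of fixed size centered at $j$. The definition of $\mathcal M$ also gives $\mathcal M(\eta_jf)\lesssim\mathcal Mf$. On $Q_j$, the weight $W$ agrees with an $A_u$ weight of controlled constant; see \cite{Ry} and \cite[Lemma 2.1]{T}. Hence
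$$\|T^vf\|^p_{h^p_\omega}\le\sum_j\|T^v(\eta_jf)\|^p_{h^p_\omega}\lesssim\sum_j\int_{Q_j}(\mathcal Mf)^p\omega\lesssim\|f\|^p_{h^p_\omega}.$$

\emph{(i) implies (ii).} Choose a closed ball $B'\subset\{1/2\le|\xi|\le2\}$ on which the leading homogeneous part of $\phi$ has nonzero gradient. For large $\mu$, take $c$ for $\phi_\mu$ from Lemma \ref{lower}, and put $K=K_{\phi_\mu,c}$. By that lemma and Corollary \ref{upper},
$$\|K\|_2\sim1,\qquad\|K\|_\infty\lesssim\mu^{-\nu/2},\qquad\|K\|_1\lesssim\mu^{\nu/2}.$$
Integration by parts gives $|K(x)|\le C_L(\mu^\theta+|x|)^{-L}$ unless $|x|\sim\mu^\theta$. By the $L^1$ bound, the set where $|K|<\epsilon_0\mu^{-\nu/2}$ contributes at most $C\epsilon_0$ to $\int|K|^2$. Therefore, for a small constant $\epsilon_0$, the set
$$F=\{x:\ |x|\sim\mu^\theta,\ |K(x)|\ge\epsilon_0\mu^{-\nu/2}\}$$
satisfies $\int_F|K|^2\sim1$, and so $|F|\sim\mu^\nu$.

Let $0<\delta<1$, and let $M$ be the Hardy--Littlewood maximal operator. Define
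$$W_0(x)=(M1_F(x))^\delta|x|^{n(u-1)\delta}.$$
The weights $(M1_F)^\delta$ and $|x|^{-n\delta}$ have $A_1$ constants bounded in terms of $n$ and $\delta$. Hence $W(x)=W_0(\mu x)$ belongs to $A_u$, uniformly in $\mu$. Test $T$ on the function \eqref{test}, and estimate its norm by Lemma \ref{hardy}(ii). After rescaling, we obtain
$$\mu^{-sp}\int_F|K|^pW_0^\sigma\le C_{\delta,L}\int(1+|x|)^{-L}W_0^\sigma.$$
The integral on the left is $\gtrsim\mu^{\nu(1-p/2)+n\theta(u-1)\sigma\delta}$. For $|x|\le\mu^\theta/C$ we have $M1_F(x)\lesssim\mu^{\nu-n\theta}$, and $M1_F\le1$ everywhere. So, for large $L$, the integral on the right is $\lesssim\mu^{(\nu-n\theta)\sigma\delta}$. Letting $\mu\to\infty$, we find
$$sp\ge\nu(1-\sigma\delta-p/2)+n\theta u\sigma\delta.$$
Letting $\delta\to1$ gives (ii).
\end{proof}

\noindent{\bf Remark 7.2.} We make no assertion about the endpoint $s=\nu\gamma$ in Theorem \ref{smooth}, or about the range $1-p/2<\sigma\le1$ in Theorem \ref{weighted}. In that range our argument would need $L^q$ norms of the kernel with $q>2$, and these depend on the caustics of $\phi$.

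\end{document}
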